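# Unconditional stability of space–time spline methods on arbitrary time meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the energy-conserving space–time Petrov–Galerkin method with splines in time is uniquely solvable, unconditionally stable and optimally convergent, for every degree, every smoothness and every knot sequence. The energy is bounded at every instant, with a constant that depends only on the degree. This settles the problems left open for the isogeometric wave scheme of Ferrari, Fraschini, Loli and Perugia and for the Schrödinger scheme of Ferrari and Gómez. For the second-order form of the wave equation we give a penalty that is stable on all meshes. We also prove that the derivative penalty analysed by Ferrari and Fraschini is not: for every degree $p\ge2$ and every value of its parameter, it is exponentially unstable on meshes arbitrarily close to uniform.

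## 1. Introduction

### 1.1 The method

Fix $p\ge1$, knots $0=t_0<\dots<t_N=T$, and multiplicities $m_j\in\{1,\dots,p\}$ with $m_0=m_N=p$. The *cells* are the intervals $[t_{j-1},t_j]$. Their lengths are $h_j$, and $\tau=\max h_j$.

Let $S$ be the space of piecewise polynomials of degree at most $p$ that are $C^{p-m_j}$ at each interior knot $t_j$. Put $S'=\{v':v\in S\}$, and let $\Pi$ be the $L^2(0,T)$-orthogonal projector onto $S'$.

Let $X$ be a finite-dimensional complex Hilbert space, and let $L$ be *accretive* on $X$, that is, $\operatorname{Re}\langle Lx,x\rangle\ge0$. Real problems are complexified. The method for $y'+Ly=f$ seeks $u\in S\otimes X$ such that $u(0)=u_0$ and $u'+Lu-f$ is orthogonal to $S'\otimes X$. Equivalently,
$$u'+L\Pi u=\Pi f,\qquad u(0)=u_0. \tag{1}$$

For the wave equation $U_{tt}-\Delta U=F$ on a bounded domain $\Omega$, take any finite-dimensional space $W_h\subset H^1_0(\Omega)$. Let $A_h$ be the Galerkin discretization of $-\Delta$, and let $P_h$ be the $L^2(\Omega)$-projector onto $W_h$. Set
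$$X=W_h\times W_h,\quad |(U,V)|^2=\|\nabla U\|^2+\|V\|^2,\quad L(U,V)=(-V,A_hU),\quad f=(0,P_hF). \tag{2}$$
For uniform simple knots, this is the scheme of [7]. Taking $L$ to be $i$ times a discrete Hamiltonian gives the Schrödinger scheme of [8]. Damped waves and parabolic problems are also covered.

### 1.2 Previous results

For $C^0$ splines, (1) is a time-stepping method with a well-developed theory [1, 2, 12, 16]; see the review [13]. For smoother splines all cells are coupled, and cell-by-cell arguments are unavailable.

Fraschini, Loli, Moiola and Sangalli [11] proposed a penalized second-order scheme for smooth splines. It extends the scheme of Steinbach and Zank [20] for $p=1$ and was supported by experiments. Ferrari and Fraschini [6] gave the first analysis. On uniform meshes, assuming that the system matrices are invertible, they determined when the condition numbers grow only polynomially.

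That approach was applied to (1) in [7, 8], again on uniform meshes. Both papers assume unique solvability and, for $p\ge2$, prove it only for frequencies of order $1/T$. They give no stability constant uniform in the frequency and no error estimate. In [7], a complete well-posedness and error analysis is described as "still out of reach". The recent paper [3] treats selected cases of intermediate smoothness on uniform meshes, omitting the boundary corrections to the Toeplitz structure.

Variational proofs are available if one changes the method by inserting an exponential weight in time [9, 10]. The resulting stability bounds are in time-integrated norms, and the weight destroys the conservation of energy at the final time.

### 1.3 New results

**Theorem 1 (stability).** For every degree, all knots and multiplicities, and every accretive $L$, problem (1) has a unique solution.

(a) If $f\in L^2$, then
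$$\big(\|u\|_{L^2}^2+2p\|u-\Pi u\|_{L^2}^2\big)^{1/2}\le\sqrt T\,|u_0|+2T\|f\|_{L^2}.$$
Equality holds when $L^*=-L$ and $f=0$.

(b) There are $C_p,c_p>0$, depending only on $p$, such that for $f\in L^1$ and all $t\in[0,T]$,
$$|u(t)|\le C_p\Big(|u_0|+\int_0^Te^{-c_p(s-t)_+/\tau}\,|f(s)|\,ds\Big).$$

Part (b) is the discrete form of the energy inequality $|y(t)|\le|y(0)|+\int_0^t|f|$. The scheme is not causal, but the influence of the future decays exponentially.

**Theorem 2 (convergence).** Let $f(t,v)$ be measurable in $t$ and Lipschitz in $v$ with constant $\Lambda\ge0$, and let $f(\cdot,0)\in L^1$. There are $C,c>0$, depending only on $p$, with the following property. If $\Lambda\tau\le c$, then (1) with source $f(\cdot,u)$ has a unique solution. For $1\le n\le p+1$ and every $y\in W^{n,\infty}(0,T;X)$, with defect $R=y'+Ly-f(\cdot,y)$,
$$\|y-u\|_{L^\infty}\le Ce^{C\Lambda T}\Big(|y(0)-u_0|+\|R\|_{L^1}+\tau^n\|y^{(n)}\|_{L^\infty}+\tau^n\|Ly^{(n)}\|_{L^1}\Big).$$

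For a given source, $\Lambda=0$ and the mesh is unrestricted. Section 6 derives the resulting optimal error estimate for the wave equation.

The next theorem concerns the second-order formulation, with the trial and test conditions of [6, 11, 20]. Inner products are taken over $\Omega\times(0,T)$.

**Theorem 3 (a penalty that is stable on all meshes).** For all $S$ and $W_h$, there is a unique $U_h\in S\otimes W_h$ with $U_h(0)=0$ such that
$$-(\partial_tU_h,\partial_tv)+(\nabla U_h,\nabla v)-\big((1-\Pi)\nabla U_h,(1-\Pi)\nabla v\big)=(F,v)$$
for all $v\in S\otimes W_h$ with $v(T)=0$. It satisfies
$$\|\nabla U_h\|_{L^\infty(L^2)}+\|\partial_tU_h\|_{L^\infty(L^2)}\le C\|F\|_{L^1(L^2)},$$
where $C$ depends only on $p$.

For $p=1$ this is the Steinbach–Zank scheme. The scheme of [11, 6] is a different extension of that case. It uses simple interior knots, and on a spatial eigenmode with eigenvalue $\mu$ its bilinear form is
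$$a(u,v)=-\int u'v'+\mu\int uv-\mu\delta\sum_jh_j^{2p}\int_{t_{j-1}}^{t_j}u^{(p)}v^{(p)}. \tag{3}$$
Our $\delta$ is $-\delta$ in [6]. Put $\beta_p=2\zeta(2p)/(2\pi)^{2p}$.

**Theorem 4 (instability of the derivative penalty).** Let $p\ge2$, $\delta\in\mathbb R$ and $\eta>0$. There are $0<\mu_1<\mu_2$, a constant $c>0$, and meshes of $[0,1]$ with arbitrarily large $N$ and $\max h_j\le(1+\eta)\min h_j$, with the following property. For each $\mu\in[\mu_1N^2,\mu_2N^2]$ there are $f\in L^2$ and $0\ne u\in S$ with $u(0)=0$ such that
$$a(u,v)=(f,v)\quad\text{for all }v\in S\text{ with }v(1)=0,\qquad \|f\|_{L^2}\le e^{-cN}\|u\|_{L^2}.$$
If $\delta\ne\beta_p$, then $\mu_2$ can be taken arbitrarily small, so no CFL condition prevents the instability.

The last statement covers $\delta=0$ and the whole range of parameters found stable in [6]. We do not decide the invertibility assumption of [6] for (3) on exactly uniform meshes.

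### 1.4 Ideas and credit

Theorem 1(a) uses a linearly weighted test function, as in the $C^0$ theory [13, 21]. It works for smooth splines because the polar derivative $pu+(T-t)u'$ always belongs to $S'$.

For Theorem 1(b) we localize this identity, using two Hermitian forms on $\mathbb C^{2p+1}$. One is conserved, and it is a frequency-dependent analogue of the invariant in Shadrin's proof of de Boor's conjecture [18]. The other is monotone along solutions on which the first vanishes. A reciprocity law then removes all mesh ratios from the estimates.

Theorem 4 is a parametric resonance, of the kind found by Skeel [19] for the leapfrog method.

## 2. Facts about splines

In Sections 2–6, $C$ and $c$ are positive constants depending only on $p$. We write $Jv(t)=\int_0^tv$.

A *support* is the support $K$ of a B-spline in the standard basis of $S$ or $S'$. It consists of at most $p+1$ cells, and $\sum_{t_j\in K}m_j\ge p$. A longest cell $I$ of a support $K$ is called *good*; thus $|K|\le(p+1)|I|$. We write $I^\circ$ for the middle half of $I$.

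**(F1)** B-splines are nonnegative and sum to one. In the expansion of a spline $v$, the coefficient of the B-spline with support $K$ has modulus at most $C\|v\|_{L^\infty(I^\circ)}$, where $I$ is a longest cell of $K$. This follows from the de Boor–Fix formula [4] and Markov's inequality.

**(F2)** Let $\pi(s,t)$ be the kernel of $\Pi$. If $s$ and $t$ lie in the $i$th and $j$th cells, and $I_{ij}$ is the convex hull of these cells, then
$$|\pi(s,t)|\le Ce^{-c|i-j|}/|I_{ij}|.$$
This is [17, Lemma 2.1], a consequence of Shadrin's theorem [18]. Summing over cells and decreasing $c$ gives
$$\sup_s\int_0^T|\pi(s,t)|\,e^{c|s-t|/\tau}\,dt\le C. \tag{4}$$

**(F3)** If $r\perp S'$ and $G=J^pr$, then
$$G^{(k)}(t_j)=0\qquad(0\le k<m_j), \tag{5}$$
because $(t_j-t)_+^{p-1-k}$ belongs to $S'$ for these $k$. Whenever (5) holds at the knots of a support $K$,
$$|G^{(p-k)}(s)|\le|K|^{k-1}\|G^{(p)}\|_{L^1(K)}\qquad(s\in K,\ 1\le k\le p). \tag{6}$$
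Indeed, for real $G$, Rolle's theorem gives a zero in $K$ of each of $G,\dots,G^{(p-1)}$. For complex or vector-valued $G$, apply this to $\operatorname{Re}\langle G,\xi\rangle$ with $|\xi|=1$.

## 3. Solvability and proof of Theorem 1(a)

Let $u\in S\otimes X$. On each cell, the terms of degree $p$ in $pu+(T-t)u'$ cancel. At each knot, this function is at least as smooth as $u'$. Hence
$$pu+(T-t)u'\in S'\otimes X.$$
It is therefore orthogonal to $u-\Pi u$, which gives
$$\big((T-t)u',\,u-\Pi u\big)_{L^2}=-p\|u-\Pi u\|_{L^2}^2.$$
Integration by parts gives $2\operatorname{Re}((T-t)u',u)_{L^2}=\|u\|_{L^2}^2-T|u(0)|^2$. Subtracting, we obtain
$$2\operatorname{Re}\big(u',(T-t)\Pi u\big)_{L^2}=\|u\|_{L^2}^2+2p\|u-\Pi u\|_{L^2}^2-T|u(0)|^2. \tag{7}$$

Now let $u$ solve (1), and let $Y$ be the left side of the inequality in (a). Equation (1) holds pointwise almost everywhere, so we may pair it with $(T-t)\Pi u$. By (7),
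$$Y^2+2\operatorname{Re}\int_0^T(T-t)\langle L\Pi u,\Pi u\rangle=T|u_0|^2+2\operatorname{Re}\int_0^T(T-t)\langle\Pi f,\Pi u\rangle.$$
Thus $Y^2\le T|u_0|^2+2T\|f\|_{L^2}Y$. This proves the inequality in (a), and the identity gives the equality case. The linear system (1) is square, so uniqueness implies existence. ∎

## 4. Two Hermitian forms

In this section and in Sections 5.1–5.2 we take $X=\mathbb C$ and $L=-i$. Since the knots and $T$ are arbitrary, every nonzero frequency reduces to this one.

A *local solution* on a closed subinterval of $[0,T]$ is a pair $(u,G)$ such that $u$ is the restriction of an element of $S$,
$$G\in W^{p,\infty},\qquad G^{(p)}=r:=u+iu',$$
and (5) holds at all knots in the subinterval. Local solutions form a complex vector space. Put
$$q(u)=|u|^2+2p|r|^2,\qquad\text{so that}\qquad |u|^2+|u'|^2\le3q(u).$$

The *state* at a point $s$ that is not a knot is $x=(a_0,\dots,a_p,b_1,\dots,b_p)\in\mathbb C^{2p+1}$, where
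$$a_k=u^{(k)}(s),\qquad b_k=(-1)^kG^{(p-k)}(s).$$
Define
$$Q=\sum_{k=1}^pb_k\bar a_k,\qquad P=\sum_{k=1}^p(p+1-k)\,b_k\bar a_{k-1},$$
$$E(x)=|a_0|^2+2\operatorname{Re}Q,\qquad H(x)=-2\operatorname{Re}(P-ipQ).$$
We write $E(x,y)$ for the sesquilinear form associated with $E$, linear in $x$.

**Lemma 5.** Along a local solution, $E$ and $H$ extend continuously across the knots, and
$$E'=0,\qquad H'=q(u)-E.$$
At $t=0$ and $t=T$ we have $E=|u|^2$ and $H=0$.

*Proof.* The functions $b_k$ are continuous. If $a_k$ or $a_{k-1}$ jumps at $t_j$, then $k>p-m_j$, so $b_k(t_j)=0$ by (5). Hence $P$ and $Q$ are continuous. All $b_k$ vanish at $0$ and $T$.

Inside a cell, $a_k'=a_{k+1}$ and $b_k'=-b_{k-1}$, where $a_{p+1}=0$ and $b_0=r$. The sums telescope:
$$Q'=-r\bar u',\qquad P'=Q-p\,r\bar u.$$
Since $\operatorname{Re}(r\bar u')=\operatorname{Re}(u\bar u')$, we get $E'=0$. Since $\bar u=\bar r+i\bar u'$, we have $r\bar u=|r|^2-iQ'$. Therefore $(P-ipQ)'=Q-p|r|^2$, and
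$$H'=2p|r|^2-2\operatorname{Re}Q=q(u)-E.\qquad∎$$

By polarization, $E(x,y)$ is constant along any two local solutions.

Let $\mathcal L_s$ be the space of states at $s$ of local solutions on $[0,s]$ with $u(0)=0$. Let $\mathcal R_s$ be the corresponding space for $[s,T]$ with $u(T)=0$. By Lemma 5, $E$ vanishes on both spaces, and
$$H=\int_0^sq(u)\ \text{ on }\mathcal L_s,\qquad H=-\int_s^Tq(u)\ \text{ on }\mathcal R_s. \tag{8}$$

**Lemma 6.** $\dim\mathcal L_s=\dim\mathcal R_s=p$.

*Proof.* Put $\nu=\sum_{0<t_j<s}m_j$. The restrictions of $S$ to $[0,s]$ form a space of dimension $p+1+\nu$. The conditions on $G$ at $0$ determine $G=J^pr$. The remaining conditions (5), together with $u(0)=0$, are $\nu+1$ linear constraints. The solution space therefore has dimension at least $p$.

By (8), such a solution is determined by its state, so $\dim\mathcal L_s\ge p$. The form $E$ is nondegenerate on $\mathbb C^{2p+1}$ and vanishes on $\mathcal L_s$, so $\dim\mathcal L_s\le p$. The argument for $\mathcal R_s$ is the same. ∎

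Let $I$ be a longest cell of a support $K$, and let $s\in I^\circ$. Put
$$h=|I|,\qquad\lambda=1+h,\qquad w_k^2=\lambda h^{2k-1}\quad(1\le k\le p).$$
We measure states at $s$ by $|x|^2=|x|_a^2+|x|_b^2$, where
$$|x|_a^2=|a_0|^2+\sum_{k=1}^pw_k^2|a_k|^2,\qquad |x|_b^2=\sum_{k=1}^pw_k^{-2}|b_k|^2.$$

**Lemma 7.** In this setting the following hold.

1. $|H(x)-H(y)|\le C\lambda\,|x-y|\,(|x|+|y|)$ for all $x,y$.
2. $\lambda|x|_a^2\le C|H(x)|$ for $x\in\mathcal L_s\cup\mathcal R_s$.
3. If the $b_k$ come from a function $G$ satisfying (5) on $K$, then $\lambda|x|_b^2\le C\|G^{(p)}\|_{L^2(K)}^2$.
4. If $E(x,\ell)=0$ for all $\ell\in\mathcal L_s$, then $\operatorname{dist}(x,\mathcal L_s)^2=|E(x)|$. The same holds for $\mathcal R_s$.

*Proof.* (1) We have $w_1\le\lambda$, and $w_k/w_{k-1}=h\le\lambda$ for $k\ge2$. So the Hermitian form $H$ has norm at most $C\lambda$.

(2) Let $x\in\mathcal L_s$. The interval $I\cap[0,s]$ has length at least $h/4$. Inverse estimates for polynomials give, for $k\ge1$,
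$$h^{2k+1}|a_k|^2\le C\|u\|_{L^2(0,s)}^2,\qquad h^{2k-1}|a_k|^2\le C\|u'\|_{L^2(0,s)}^2.$$
The first estimate also holds for $k=0$. Since $u(0)=0$, we also have $|a_0|^2\le\|u\|_{L^2(0,s)}^2+\|u'\|_{L^2(0,s)}^2$. Now use $\lambda w_k^2\le2(h^{2k-1}+h^{2k+1})$ and (8). The case of $\mathcal R_s$ is symmetric.

(3) By (6), $|b_k|\le Ch^{k-1/2}\|G^{(p)}\|_{L^2(K)}$.

(4) In the inner product of $|\cdot|$ we have $E(x,y)=\langle\mathcal Jx,y\rangle$. Here $\mathcal J$ is the self-adjoint unitary map that fixes $a_0$ and exchanges $w_ka_k$ with $b_k/w_k$.

The spaces $\mathcal L_s$ and $\mathcal J\mathcal L_s$ are orthogonal, and each has dimension $p$. The orthogonal complement of their sum is a $\mathcal J$-invariant line. It is spanned by a unit vector $v$ with $\mathcal Jv=\pm v$.

The hypothesis says that $x\perp\mathcal J\mathcal L_s$. Hence $x=\ell+\alpha v$ with $\ell\in\mathcal L_s$, and $E(x)=\pm|\alpha|^2$. ∎

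## 5. Proof of Theorem 1(b)

### 5.1 The homogeneous solution

Let $\phi\in S$ solve $\phi'=i\Pi\phi$ with $\phi(0)=1$. Then $r_\phi:=\phi+i\phi'=\phi-\Pi\phi$ is orthogonal to $S'$. By (F3), $(\phi,J^pr_\phi)$ is a local solution on $[0,T]$. Denote its state by $x(s)$. Lemma 5 gives
$$E(x(s))=1,\qquad|\phi(T)|=1,\qquad E(x(s),y)=0\quad(y\in\mathcal L_s\cup\mathcal R_s). \tag{9}$$

**Proposition 8.** We have $\|\phi\|_{L^\infty}\le C$. For all $K$, $I$ and $s$ as in Lemma 7,
$$|x(s)|\le C,\qquad\|r_\phi\|_{L^2(K)}^2\le C\lambda.$$

*Proof.* Let $M<\infty$ be the supremum of $|x(s)|_a$ over all good cells $I$ and all $s\in I^\circ$. Since $w_k\ge\max(h^k,h^{k-1/2})$, Taylor's formula gives
$$|\phi|\le CM,\qquad|\phi'|\le Ch^{-1/2}M$$
on each good cell. By (F1), $\|\phi\|_{L^\infty}\le CM$.

Again by (F1), each term in the B-spline expansion of $\phi'$ has $L^2$ norm at most $CM$. A bounded number of these terms meet any support $K$. Hence $\|r_\phi\|_{L^2(K)}^2\le C\lambda M^2$, and Lemma 7(3) gives $|x(s)|\le CM$. It remains to bound $M$.

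By (9) and Lemma 7(4), there are $\ell\in\mathcal L_s$ and $\rho\in\mathcal R_s$ with
$$|x(s)-\ell|=|x(s)-\rho|=1.$$
By (8), $H(\ell)\ge0\ge H(\rho)$. Parts (2) and (1) of Lemma 7 therefore give
$$\lambda|\ell|_a^2\le C\big(H(\ell)-H(\rho)\big)\le C\lambda(M+1).$$
Thus $|x(s)|_a\le1+C\sqrt{M+1}$. Taking the supremum gives $M\le1+C\sqrt{M+1}$, so $M\le C$. ∎

*Remark.* This proof uses neither (F2) nor total positivity. Rescaling and letting the frequency tend to infinity bounds the spline $\phi\in S$ with $\phi\perp S'$ and $\phi(0)=1$, uniformly in the knots. That bound is the central step of Shadrin's proof of de Boor's conjecture [18], later shortened by von Golitschek [14]. It is thus a limiting case of Proposition 8.

### 5.2 The Green function

The solution of (1) with $u_0=0$ depends linearly on $\Pi f$. Hence it has the form
$$u(t)=\int_0^T\mathcal G(t,s)f(s)\,ds,\qquad\mathcal G(t,\cdot)\in S'.$$
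Let $g_s$ be the solution for $f=i\mathbf 1_{(s,T]}$. Then
$$g_s'=i\Pi(g_s+\mathbf 1_{(s,T]}),\qquad g_s(t)=i\int_s^T\mathcal G(t,\sigma)\,d\sigma. \tag{10}$$
In particular, $(s,t)\mapsto g_s(t)$ belongs to $S\otimes S$.

**Proposition 9.** For all $s,t$,
$$|g_s(t)|+|\mathcal G(t,s)|\le Ce^{-c(s-t)_+/\tau}.$$

*Proof.* **Step 1: removing the outgoing wave.** Suppose $s$ is not a knot. Put $v=g_s+\mathbf 1_{(s,T]}$ and $r=v+ig_s'$. By (10), $r=v-\Pi v\perp S'$.

With $G=J^pr$, the pair $(v,G)$ is a local solution on each of $[0,s]$ and $[s,T]$, using one-sided values at $s$. Its left state at $s$ is some $\ell_s\in\mathcal L_s$. Its right state is $\ell_s+\mathbf e$, where $\mathbf e=(1,0,\dots,0)$.

Put $\gamma=v(T)/\phi(T)$. Then
$$\rho_s:=\ell_s+\mathbf e-\gamma x(s)\in\mathcal R_s. \tag{11}$$
Pairing with $x(s)$ in the form $E$ and using (9) gives $\gamma=\overline{\phi(s)}$. Define
$$d_s(t)=g_s(t)+\big(1-\phi(t)\overline{\phi(s)}\big)\mathbf 1_{t>s}. \tag{12}$$
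On $[0,s]$, $d_s$ is the local solution with state $\ell_s$ that vanishes at $0$. On $[s,T]$, it is the one with state $\rho_s$ that vanishes at $T$.

**Step 2: reciprocity.** Suppose $t<s$ and neither is a knot. Let $y\in\mathcal L_t$ be the state of $d_s$ at $t$, and let $z\in\mathcal R_s$ be the state of $d_t$ at $s$. Conservation of $E$ on $[t,s]$ gives $E(y,\rho_t)=E(\ell_s,z)$.

By (9) and (11), the left side is $E(y,\mathbf e)$ and the right side is $-E(\mathbf e,z)$. Hence
$$d_s(t)=-\overline{d_t(s)}. \tag{13}$$
By (12) and continuity, it follows that for all $s,t$,
$$g_s(t)+\overline{g_t(s)}=\phi(t)\overline{\phi(s)}-1. \tag{14}$$

**Step 3: an integral bound.** Let $K$, $I$ and $s\in I^\circ$ be as in Lemma 7. Put $D^2=\int_0^Tq(d_s)$, with derivatives taken separately on the two sides of $s$.

By (11) and Proposition 8, $|\ell_s-\rho_s|\le C$. So (8) and Lemma 7(1) give
$$D^2=H(\ell_s)-H(\rho_s)\le C\lambda(1+|\ell_s|).$$
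Lemma 7(2) gives $\lambda|\ell_s|_a^2\le CD^2$. Since $r=d_s+id_s'+\gamma r_\phi\mathbf 1_{(s,T]}$, Lemma 7(3) and Proposition 8 give $\lambda|\ell_s|_b^2\le C(D^2+\lambda)$. Therefore $D^2\le C(\lambda+\sqrt\lambda\,D)$, and so
$$D^2\le C\lambda. \tag{15}$$

**Step 4: decay.** Put $\Phi(t)=\int_0^tq(d_s)$ for $t\le s$, and $\Phi(t)=\int_t^Tq(d_s)$ for $t>s$.

Let $[\alpha,\beta]\subset[0,s]$ be a support. Consider the state of $d_s$ at the midpoint $\sigma$ of a longest cell of $[\alpha,\beta]$, and call the length of this cell $h_*$. By (6) and inverse estimates, for $1\le k\le p$,
$$h_*^{1-2k}|b_k|^2+h_*^{2k-1}\big(|a_{k-1}|^2+|a_k|^2\big)\le C\int_\alpha^\beta q(d_s).$$
The value of $H$ at this state is $\Phi(\sigma)$. The definition of $H$ therefore gives
$$\Phi(\alpha)\le\Phi(\sigma)\le C\big(\Phi(\beta)-\Phi(\alpha)\big).$$
Hence $\Phi(\alpha)\le\frac{C}{C+1}\Phi(\beta)$.

Every subinterval of $[0,T]$ of length $(2p+2)\tau$ contains a support. We iterate, argue in the same way to the right of $s$, and use (15). The result is
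$$\Phi(t)\le C\lambda e^{-c|t-s|/\tau}.$$

**Step 5: the mesh ratio cancels.** Let $t\ne s$ lie in the middle half of a good cell $\tilde I$, and put $\tilde\lambda=1+|\tilde I|$. The state of $d_s$ at $t$ belongs to $\mathcal L_t$ or $\mathcal R_t$. Lemma 7(2) and Step 4 give
$$\tilde\lambda\,|d_s(t)|^2\le C\lambda e^{-c|t-s|/\tau}.$$
Exchanging $s$ and $t$ gives
$$\lambda\,|d_t(s)|^2\le C\tilde\lambda e^{-c|t-s|/\tau}.$$
Multiply these inequalities and use (13). With new constants, $|d_s(t)|\le Ce^{-c|t-s|/\tau}$.

By (12), Proposition 8 and continuity, the claimed bound for $g_s(t)$ holds on every rectangle $I^\circ\times\tilde I^\circ$. Applying (F1) in each variable bounds the tensor-product B-spline coefficients of $g$. Supports have length at most $(p+1)\tau$, so the bound extends to $[0,T]^2$.

**Step 6: the kernel.** Differentiate (14) in $s$, using (10) and $\phi'=i\Pi\phi$. This gives
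$$\mathcal G(t,\cdot)=\Pi\big[\phi(t)\bar\phi-\overline{g_t}-\mathbf 1_{(t,T]}\big].$$
By (14), the function in brackets is $s\mapsto g_s(t)+\mathbf 1_{s\le t}$. It is bounded by $Ce^{-c(s-t)_+/\tau}$. By (4), $\Pi$ preserves such a bound when $c$ is small enough. ∎

### 5.3 General accretive operators

Let $A=\Pi J|_{S'}$. For a scalar $L=z$, the solution of (1) is
$$u=u_0+J(1+zA)^{-1}(\Pi f-zu_0).$$
By Section 3, $1+zA$ is invertible for $\operatorname{Re}z\ge0$. Hence
$$u(t)=\phi_z(t)u_0+\int_0^T\mathcal G_z(t,s)f(s)\,ds,$$
where $\phi_z(t)$ and $\mathcal G_z(t,s)$ are rational in $z$ and have no poles in the closed right half-plane. The spectrum of an accretive $L$ lies in that half-plane, so the same formula holds with $L$ substituted for $z$.

For $z=-i\omega$ with $\omega>0$, the change of variable $t\mapsto\omega t$ reduces the problem to $z=-i$. It preserves the values of $\phi$, of $\mathcal G$ and of $(s-t)/\tau$. Conjugation handles $\omega<0$, and continuity handles $\omega=0$. Propositions 8 and 9 thus give
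$$|\phi_z(t)|\le C,\qquad|\mathcal G_z(t,s)|\le Ce^{-c(s-t)_+/\tau}\qquad(z\in i\mathbb R).$$

Von Neumann's inequality [15, §IV.11] states that $\|\psi(L)\|\le\sup_{i\mathbb R}|\psi|$ whenever $L$ is accretive and $\psi$ is rational without poles in $\operatorname{Re}z\ge0$. Applying it for each fixed $s$ and $t$ proves Theorem 1(b). ∎

## 6. Convergence and the wave equation

### 6.1 Proof of Theorem 2

Put $\hat y=y(0)+J\Pi y'\in S\otimes X$ and $w=y-\hat y$. Then $w'=(1-\Pi)y'$.

The projector $\Pi$ reproduces polynomials of degree at most $p-1$. So Taylor's formula and (4) give $\|w'\|_{L^\nu}\le C\tau^{n-1}\|y^{(n)}\|_{L^\nu}$ for $\nu\in\{1,\infty\}$. Applying (6) with $G=J^pw'$ and $k=1$ gives $|w|\le\|w'\|_{L^1(K)}$ on each support $K$. The supports have bounded overlap, and the same argument applies to $Ly$. Therefore
$$\|w\|_{L^\infty}\le C\tau^n\|y^{(n)}\|_{L^\infty},\qquad\|Lw\|_{L^1}\le C\tau^n\|Ly^{(n)}\|_{L^1}. \tag{16}$$

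Let $\kappa=4C_p\Lambda$ and $\|v\|_\kappa=\sup_te^{-\kappa t}|v(t)|$. If $\kappa\tau\le c_p/2$, then
$$C_p\Lambda\int_0^Te^{-c_p(s-t)_+/\tau}e^{\kappa s}\,ds\le\tfrac12e^{\kappa t}.$$
Consider the map sending $v\in S\otimes X$ to the solution of (1) with source $f(\cdot,v)$. By Theorem 1(b), it is a contraction in $\|\cdot\|_\kappa$. This proves existence and uniqueness.

Finally,
$$\hat y'+L\Pi\hat y=\Pi\big(f(\cdot,y)+R-Lw\big).$$
Subtract the equation for $u$, and use $|f(\cdot,y)-f(\cdot,u)|\le\Lambda(|\hat y-u|+|w|)$. Theorem 1(b) gives
$$\|\hat y-u\|_\kappa\le\tfrac12\|\hat y-u\|_\kappa+C\big(|y(0)-u_0|+\|R\|_{L^1}+\|Lw\|_{L^1}+\Lambda T\|w\|_{L^\infty}\big).$$
Together with (16), this proves the theorem. ∎

### 6.2 The fully discrete wave equation

Let $U$ be the exact solution, and let $R_h$ be the Ritz projector onto $W_h$. In the setting (2), take $y=(R_hU,R_hU_t)$ and $u_0=y(0)$. Since $A_hR_hU=-P_h\Delta U$, we have
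$$R=\big(0,\,P_h(R_h-1)U_{tt}\big),\qquad Ly=\big(-R_hU_t,\,-P_h\Delta U\big).$$
Write $u=(U_h,V_h)$. Theorem 2 and Poincaré's inequality give
$$\max_{0\le t\le T}\Big(\|\nabla(R_hU-U_h)\|+\|R_hU_t-V_h\|\Big)\le C\|(1-R_h)U_{tt}\|_{L^1(L^2)}+C'\tau^{p+1}\Big(\|U\|_{W^{p+2,\infty}(H^1)}+\|\Delta U\|_{W^{p+1,1}(L^2)}\Big),$$
where $C'$ depends only on $p$, $\Omega$ and $T$.

For smooth $U$ and standard spatial elements of degree $k$ and size $h$, the error is therefore $O(h^k+\tau^{p+1})$ in the energy norm. Under elliptic regularity it is $O(h^{k+1}+\tau^{p+1})$ in $L^2(\Omega)$. Both bounds hold at every time, with no relation between $h$ and the time mesh.

### 6.3 Proof of Theorem 3

Expand in an $L^2$-orthonormal eigenbasis of $A_h$. For a real mode $U$ with eigenvalue $\omega^2$ and source $F$, the equation is
$$-(U',v')+\omega^2(\Pi U,v)=(F,v)\qquad(v\in S,\ v(T)=0).$$
Put $Z=-\omega^2J\Pi U\in S$. After integration by parts, the equation becomes $(U'-Z-JF,v')=0$. Equivalently,
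$$U'=\Pi(Z+JF).$$
Hence $u=\omega U-iZ$ satisfies
$$u'-i\omega\Pi u=\omega\Pi JF,\qquad u(0)=0.$$
Theorem 1 gives uniqueness of $U$. The system is square, so a solution exists.

We have $JF=\int_0^TF(s)\mathbf 1_{(s,T]}\,ds$. Therefore $u=-i\int_0^TF(s)g_s^\omega\,ds$, where $g_s^\omega$ is the solution with source $i\omega\mathbf 1_{(s,T]}$. After rescaling time, Proposition 9 gives $|g_s^\omega|\le C$. With (4), we obtain
$$\omega\|U\|_{L^\infty}+\|U'\|_{L^\infty}\le C\|F\|_{L^1}.$$
Square, sum over the modes and apply Minkowski's integral inequality. ∎

## 7. Proof of Theorem 4

Constants may now depend on $p$, $\delta$ and the periodic mesh, but not on $N$.

Consider simple knots $(t_j)_{j\in\mathbb Z}$ with $t_{j+m}=t_j+m$ for some integer $m\ge1$. Let $B_j$ be the B-spline with support $[t_j,t_{j+p+1}]$. Let $\mathsf A=(a(B_j,B_i))$ be the matrix of (3) on the whole line. It is real, symmetric, banded and bounded on $\ell^2(\mathbb Z)$.

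### Step 1: a spectral gap implies instability

Suppose $\mathsf A$ is invertible for some $\mu>0$. It is then uniformly invertible for $\mu$ in a small interval $[\mu_1,\mu_2]$ around that value. The entries of $\mathsf A^{-1}$ decay exponentially away from the diagonal, uniformly on this interval [5].

Let $a_-$ be the form (3) on $(-\infty,t_0]$, with matrix $\mathsf A_-$ in the basis $(B_j)_{j<0}$. The operator $\mathsf A$ differs by finite rank from $\mathsf A_-\oplus(\mathsf A_{ij})_{i,j\ge0}$. Hence $\mathsf A_-$ is Fredholm.

Being self-adjoint, $\mathsf A_-$ is either invertible or has a nontrivial kernel. In both cases there is a unit vector $\mathbf u$ such that $\mathsf A_-\mathbf u$ is a multiple of $(B_j(t_0))_{j<0}$. The spline $u=\sum_{j<0}\mathbf u_jB_j$ then satisfies $a_-(u,v)=0$ for every finite combination $v$ of B-splines with $v(t_0)=0$.

Extend $\mathbf u$ by zero. Then $\mathsf A\mathbf u$ is bounded and supported in a fixed finite set, so $|\mathbf u_j|\le Ce^{-c|j|}$.

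For a large multiple $N$ of $m$, put $u_N=\sum_{-N\le j<0}\mathbf u_jB_j$. It vanishes for $t\le t_{-N}$, and $\|u_N\|_{L^2(t_{-N},t_0)}\ge c$. A test spline on $[t_{-N},t_0]$ has the form $v=\sum_{-N-p\le j<0}v_jB_j$ with $v(t_0)=0$. For such $v$,
$$|a_-(u_N,v)|=|a_-(u_N-u,v)|\le Ce^{-cN}\|v\|_{L^2(t_{-N},t_0)}.$$
Represent this functional by an $L^2$ function, and rescale $[t_{-N},t_0]$ to $[0,1]$. The rescaling multiplies both $\mu$ and the source by $N^2$. After decreasing $c$, this gives the conclusion of the theorem.

It remains to find nearly uniform periodic meshes for which $\mathsf A$ is invertible.

### Step 2: the uniform mesh

Put $\xi_k=\theta+2\pi k$ and $s_n=\sum_{k\in\mathbb Z}\xi_k^{-n}$. Thus $s_2=1/(4\sin^2(\theta/2))$. For $t_j=j$, the matrix $\mathsf A$ is a Laurent matrix with symbol [6, Proposition 5.1]
$$\sigma(\theta)=\big(2\sin\tfrac\theta2\big)^{2p+2}\big(-s_{2p}+\mu s_{2p+2}-\mu\delta s_2\big)=-b(\theta)+\mu\,\mathfrak m(\theta).$$
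Here $b$ and $\mathfrak m$ are even trigonometric polynomials. They satisfy $b=\theta^2+O(\theta^4)$ and $\mathfrak m=1+O(\theta^2)$, and $b>0$ for $0<|\theta|\le\pi$.

For $0<|\theta|\le\pi$ we have $s_{2p+2}\ge\theta^{-2p-2}$ and $s_2\le\pi^2/(4\theta^2)$. Since $p\ge2$,
$$s_{2p+2}/s_2\ge4\pi^{-2p-2}>\tfrac18\zeta(4)\pi^{-2p}\ge\beta_p. \tag{17}$$
If $\delta=\beta_p$, it follows that $\mathfrak m>0$ on $[-\pi,\pi]$. Then $\sigma>0$ for large $\mu$, and Step 1 applies to the uniform mesh. The threshold in [6] is the value of $s_{2p+2}/s_2$ at $\pi$, so (17) also shows that it exceeds $\beta_p$.

From now on let $\delta\ne\beta_p$. Take $m$ large and set
$$\theta=\pi/m,\qquad\mu=b(\theta)/\mathfrak m(\theta)=\theta^2+O(\theta^4).$$
The function $b/\mathfrak m$ has positive derivative just to the right of $0$, and $\sigma<0$ outside a fixed neighbourhood of $0$. So the only zeros of $\sigma$ in $[-\pi,\pi]$ are $\pm\theta$, and they are simple.

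### Step 3: the effect of moving one knot

Let $\mathbf z=(e^{ij\theta})_j$ and $\Gamma=\mathbf z^{\mathsf T}(\partial_{t_0}\mathsf A)\mathbf z$, evaluated at the uniform mesh. This is a finite sum, with no complex conjugation. We claim that $\Gamma\ne0$ for large $m$.

Let $u$ be the multiple of $\sum_j e^{ij\theta}B_j$ for which $u^{(p)}$ has jump $c_j=e^{ij\theta}$ at $j$. Let $d_j$ be the value of $u^{(p)}$ on $(t_{j-1},t_j)$, so that $c_j=d_{j+1}-d_j$. A dot denotes $\partial_{t_0}$ at fixed B-spline coefficients. Up to a nonzero factor, $\Gamma$ equals
$$\Gamma_0=-2\int u'\dot u'+2\mu\int u\dot u-\mu\delta\Big(2\sum_jd_j\dot d_j+(2p+1)(d_0^2-d_1^2)\Big).$$
The first two integrals produce no interface terms, because $u\in C^1$.

The function $\dot u$ has compact support, and as a distribution
$$\langle\dot u^{(p+1)},\psi\rangle=\psi'(0)+\sum_j\dot c_j\psi(j).$$
Put $W(t)=\sum_k(i\xi_k)^{-2p-2}e^{i\xi_kt}$. By Poisson summation, $W^{(p+1)}-u$ is a polynomial. A unit shift multiplies it by $e^{i\theta}\ne1$, so it is zero.

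Write $\Sigma=\sum_j\dot c_je^{ij\theta}$. Integrating by parts against $W$ and $W''$ gives
$$\int u\dot u=is_{2p+1}+s_{2p+2}\Sigma,\qquad\int u'\dot u'=is_{2p-1}+s_{2p}\Sigma.$$
Since $d_j=W^{(2p)}(j)-W^{(2p)}(j-1)$, summation by parts gives $\sum_jd_j\dot d_j=s_2\Sigma$. From $d_1-d_0=1$ and $d_1=e^{i\theta}d_0$ we get $d_0^2-d_1^2=i\cot(\theta/2)$.

The terms containing $\Sigma$ cancel because $\sigma(\theta)=0$. Hence
$$\Gamma_0=-2i\Big(s_{2p-1}-\mu s_{2p+1}+\tfrac{2p+1}2\,\mu\delta\cot\tfrac\theta2\Big).$$
Subtract $\theta(s_{2p}-\mu s_{2p+2}+\mu\delta s_2)=0$ inside the parentheses. For even $n\ge4$,
$$s_{n-1}-\theta s_n=\sum_{k\ne0}2\pi k\,\xi_k^{-n}=-n\theta\sum_{k\ne0}(2\pi k)^{-n}+O(\theta^3).$$
Also $\frac{2p+1}2\cot\frac\theta2-\theta s_2=2p/\theta+O(\theta)$. Therefore
$$\Gamma_0=-4ip(\delta-\beta_p)\,\theta+O(\theta^3),$$
which proves the claim. Fix such an $m\ge3$.

### Step 4: opening a gap

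Take $t_j=j+\varepsilon\cos(2j\theta)$. By the Floquet decomposition, $\mathsf A$ is invertible if, for every $|\kappa|\le\theta$, it is invertible on the $m$-dimensional space spanned by the sequences
$$\big(e^{ij((2l+1)\theta+\kappa)}\big)_{j\in\mathbb Z},\qquad l\in\mathbb Z/m\mathbb Z.$$
These sequences are orthonormal for the mean over a period. In this basis $\mathsf A$ is a Hermitian matrix depending smoothly on $(\varepsilon,\kappa)$.

At $\varepsilon=0$ this matrix is diagonal, with entries $\sigma((2l+1)\theta+\kappa)$. They vanish only when $\kappa=0$ and $l\in\{0,-1\}$.

At $\varepsilon=0$ we have $\partial_\varepsilon\mathsf A=\sum_j\cos(2j\theta)\,\partial_{t_j}\mathsf A$, and $\partial_{t_j}\mathsf A$ is a translate of $\partial_{t_0}\mathsf A$. Consider its entries on the two critical basis vectors. The diagonal entries vanish, because $\cos(2j\theta)$ has mean zero. The off-diagonal entries are $\Gamma/2$ and $\bar\Gamma/2$, because $\cos(2j\theta)e^{2ij\theta}$ has mean $1/2$.

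The Schur complement onto these two vectors is therefore
$$\begin{pmatrix}\sigma'(\theta)\kappa&\varepsilon\bar\Gamma/2\\ \varepsilon\Gamma/2&-\sigma'(\theta)\kappa\end{pmatrix}+O(\varepsilon^2+\kappa^2).$$
Its determinant is
$$-\sigma'(\theta)^2\kappa^2-\tfrac14|\Gamma|^2\varepsilon^2+O\big((|\varepsilon|+|\kappa|)^3\big),$$
which is nonzero in a punctured neighbourhood of $(0,0)$. For the remaining values of $\kappa$, invertibility persists for small $\varepsilon$ by compactness.

Thus $\mathsf A$ is invertible for all small $\varepsilon\ne0$, and Step 1 applies. The ratio $\max h_j/\min h_j$ tends to $1$ as $\varepsilon\to0$, and $\mu\to0$ as $m\to\infty$. This completes the proof. ∎
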